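\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmreduction}{Theorem \ref{thm:reduction}}
\newtheorem*{thmlink}{Theorem \ref{thm:link}}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Out}{\operatorname{Out}}

\title{Asymmetric hyperbolic L-spaces, linking numbers, and a commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A hyperbolic 3-manifold is asymmetric if its isometry group is trivial.
Dunfield, Hoffman, and Licata proved that infinitely many $L$-spaces are
hyperbolic and asymmetric. We give a short proof of their theorem using
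surgeries on one alternating link with five components. The surgeries are
$L$-spaces because the link blows down to the torus links $T(2,2k)$, and their
symmetries are excluded by linking numbers and a single commutator. The proof
uses no computer and no classification of the symmetries of a family of links.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Asymmetric $L$-spaces}
An \emph{$L$-space} is a rational homology 3-sphere $Y$ for which
$\widehat{HF}(Y)$ has rank $|H_1(Y;\Z)|$. The basic examples are $S^3$ and the
lens spaces, and many more arise as double branched covers of links. An
$L$-space of the latter kind has an involution, and for some time every known
hyperbolic $L$-space was of this kind. Call a hyperbolic 3-manifold
\emph{asymmetric} if its full isometry group, including orientation-reversing
elements, is trivial. We give a new proof of the following result.

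\begin{theorem}[{Dunfield--Hoffman--Licata \cite{DHL}}]\label{thm:main}
Infinitely many $L$-spaces are hyperbolic and asymmetric. None of these is a
nontrivial regular cover, branched or unbranched, of a 3-manifold.
\end{theorem}

The proof consists of a general criterion and one example. We say that an
integer framing of a link in $S^3$ is \emph{good} if, for every sublink, the
linking matrix has positive determinant and the framed surgery is an $L$-space.
(The empty sublink gives $1$ and $S^3$.) If $N$ is the exterior of a hyperbolic
link, we call an isometry of $N$ \emph{scalar} if it preserves each boundary
torus $T$ and acts on $H_1(T;\Z)$ by $\pm I$, where the sign may depend on $T$.

\begin{theorem}\label{thm:reduction}
Let $L$ be a hyperbolic link which has a good framing and whose exterior has no
scalar isometry other than the identity. Then integer surgeries on $L$ yield
infinitely many asymmetric hyperbolic $L$-spaces.
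\end{theorem}

\begin{theorem}\label{thm:link}
The link $L=A\cup B\cup C_1\cup C_2\cup C_3$ of Figure~\ref{fig:link} is
hyperbolic, its framing $(7,7,1,1,1)$ is good, and its exterior has no scalar
isometry other than the identity.
\end{theorem}

The link $L$ has plenty of symmetry, and we never determine its symmetry group.
A generic choice of surgery coefficients destroys all isometries except the
scalar ones, and those can be read off from the longitudes of $L$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[line width=1pt,
  over/.style={preaction={draw=white,line width=4pt}}]
  \begin{scope}[scale=0.55]
    \foreach \a in {0,120,240}{
      \begin{scope}[rotate=\a,shift={(3.5,0)}]
        \draw (0,0) circle (1);
      \end{scope}}
    \draw[over,red!80!black] (0,0) circle (4);
    \draw[over,blue!80!black] (0,0) circle (3);
    \foreach \a in {0,120,240}{
      \begin{scope}[rotate=\a,shift={(3.5,0)}]
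        \draw[over] (108:1) arc (108:147:1);
        \draw[over] (-86:1) arc (-86:-48:1);
      \end{scope}}
    \node at (60:4.6) {$A$};
    \node at (60:2.4) {$B$};
    \node at (120:5.1) {$C_1$};
    \node at (240:5.1) {$C_2$};
    \node at (0:5.15) {$C_3$};
  \end{scope}
  \begin{scope}[shift={(5.4,0)}]
    \draw (0.95,0) arc (0:180:0.95 and 0.4);
    \draw[over,blue!80!black,->] (-1.1,1.2) -- (1.1,-1.2);
    \draw[over,red!80!black,->] (-1.1,-1.2) -- (1.1,1.2);
    \draw[over] (-0.95,0) arc (180:360:0.95 and 0.4);
    \node at (1.3,1.4) {$A$};
    \node at (1.3,-1.4) {$B$};
    \node at (-1.3,0) {$C_j$};
    \draw[->,line width=0.5pt] (1.5,0) -- node[above] {$+1$} (2.5,0);
  \end{scope}
  \begin{scope}[shift={(9.2,0)}]
    \draw[red!80!black,->] (-1.1,-1.2) -- (1.1,1.2);
    \draw[over,blue!80!black,->] (-1.1,1.2) -- (1.1,-1.2);
    \node at (1.3,1.4) {$A$};
    \node at (1.3,-1.4) {$B$};
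  \end{scope}
\end{tikzpicture}
\caption{Left: the link $L$ from above; coordinates are given in
Section~\ref{sec:link}. Right: a neighborhood of $C_j$ from the side, before and
after blowing down $C_j$.}\label{fig:link}
\end{figure}

\subsection{Earlier proofs}
In \cite{DHL}, Theorem~\ref{thm:main} is deduced from the existence of
asymmetric 1-cusped manifolds with two lens space fillings, whose asymmetry is
certified by interval arithmetic. A remark in Section~4 of that paper, prompted
by its referee, sketches how to replace the certification by Boileau and
Zimmermann's determination of the symmetry groups of Montesinos links \cite{BZ}.
Baker and Luecke \cite{BL} later constructed asymmetric $L$-space knots in $S^3$
by a long topological argument. The more recent families of such knots in
\cite{HT} again use verified computation.

The closest work to ours is that of Agol \cite{Agol}. He proves by deletion and
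contraction of edges that large surgeries on negative alternating chainmail
links are $L$-spaces. He then obtains asymmetric chainmail links, and hence
Theorem~\ref{thm:main}, by filling flat fully augmented links. This step rests
on Millichap and Trapp's analysis \cite{MT} of the homeomorphisms, reflection
surfaces, and thrice-punctured spheres of such link complements.

Our link is the alternating chainmail link of the graph $K_{2,3}$, so the fact
that its large surgeries are $L$-spaces is a case of Agol's theorem. We prove it
directly by three blow-downs. The main saving is Lemma~\ref{lem:scalar}, an
elementary argument which takes the place of the interval arithmetic, of
\cite{BZ}, and of \cite{MT}. We do not recover the results of \cite{DHL} on lens
space fillings and Heegaard genus, and we give no explicit surgery coefficients.

\subsection{Tools and attributions}
Besides elementary surgery calculus, we use the surgery exact triangle,
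Mostow--Prasad rigidity, Thurston's Dehn surgery theorem, and Menasco's theorem
on alternating links. The last sentence of Theorem~\ref{thm:main} also needs a
theorem of Borel. Each is stated where it is used.

Section~\ref{sec:reduction} is an assembly of known ideas, with proofs included.
Lemma~\ref{lem:floer} is Liu's criterion \cite[Lemma 2.6]{Liu}. Controlling
isometries through short core geodesics is a standard method \cite{Kojima,HW},
and Agol uses independently chosen fillings to stop isometries from permuting
cusps. The reduction to the actions $\pm I$, and the use of linking numbers to
pass the sign from one cusp to another, appear in the remark of \cite{DHL} just
mentioned. Our commutator argument is a relative of the classical fact that
Milnor's triple linking number \cite{Milnor} changes sign when all three
components are reversed.

\section{Asymmetric $L$-spaces from links}\label{sec:reduction}

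In this section we prove the criterion:

\begin{thmreduction}
Let $L$ be a hyperbolic link which has a good framing and whose exterior has no
scalar isometry other than the identity. Then integer surgeries on $L$ yield
infinitely many asymmetric hyperbolic $L$-spaces.
\end{thmreduction}

We need one lemma from Floer theory and one from geometry.

\begin{lemma}\label{lem:floer}
Raising one coefficient of a good framing by $1$ gives a good framing whose
linking matrix has larger determinant.
\end{lemma}

\begin{lemma}\label{lem:generic}
Suppose that the exterior of a hyperbolic link $L$ has no scalar isometry other
than the identity. Then for each $n$ there is an integer surgery on $L$, with
all coefficients at least $n$, which is hyperbolic and asymmetric.
\end{lemma}

For large $n$, the manifolds of Lemma~\ref{lem:generic} are $L$-spaces by
Lemma~\ref{lem:floer}, and the orders of their first homology groups tend to
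infinity with $n$. Theorem~\ref{thm:reduction} follows.

Below, $\mu_K$ and $\lambda_K$ are the meridian and Seifert longitude of a
component $K$. They lie on the boundary torus $T_K$ of the exterior $N$.
Homology has integer coefficients.

\begin{proof}[Proof of Lemma~\ref{lem:floer}]
The exact triangle has the following consequence
\cite[Proposition 2.1]{OS}. Let $X$ be a compact oriented 3-manifold bounded by
a torus, and let $\eta,\nu$ be a basis of $H_1(\partial X)$. If the fillings
$X(\eta)$ and $X(\nu)$ are $L$-spaces and
$|H_1(X(\eta+\nu))|=|H_1(X(\eta))|+|H_1(X(\nu))|$, then $X(\eta+\nu)$ is an
$L$-space.

Suppose the coefficient of $K$ is raised from $p$ to $p+1$. Only sublinks $J$
containing $K$ are affected. Write $d$ and $d'$ for the determinants of the old
and new linking matrices. Expanding along the row of $K$ gives
\[
d'(J)=d(J)+d(J\setminus K).
\]
Both summands are positive, so all three terms are the orders of the first
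homology groups of the corresponding surgeries. Now apply the quoted result with
$\eta=\mu_K$ and $\nu=p\mu_K+\lambda_K$, where $X$ is the exterior of $K$ in the
surgery on $J\setminus K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:generic}]
We view $N$ as the hyperbolic link complement with small cusp neighborhoods of
equal volume removed. By Mostow--Prasad rigidity, $\Isom(M)\to\Out(\pi_1M)$ is
an isomorphism of finite groups for every hyperbolic 3-manifold $M$ of finite
volume. Thurston's theorem \cite[Theorem 5.8.2 and its proof]{Thurston} (see
also \cite{Kojima,HW}) provides an $\epsilon>0$ and a finite set $E$ of slopes
on $\partial N$ with the following property. Any closed filling of $N$ along
slopes outside $E$ is hyperbolic, and the cores of the filling are, up to
isotopy, exactly its primitive closed geodesics of length less than $\epsilon$.

Choose slopes $\alpha_K=p_K\mu_K+\lambda_K$ with $p_K\geq n$ and
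$\alpha_K\notin E$, one component at a time, so that:
\begin{enumerate}
\item[(a)] $\alpha_K$ is not in the $\Isom(N)$-orbit of a slope chosen earlier;
\item[(b)] every isometry of $N$ which preserves the slope $\alpha_K$ acts on
$H_1(T_K)$ by $\pm I$.
\end{enumerate}
Each condition excludes only finitely many values of $p_K$, because $\Isom(N)$
is finite and a matrix in $GL_2(\Z)$ other than $\pm I$ preserves at most two
lines.

Let $Y$ be the filled manifold and let $g$ be an isometry of $Y$. Then $g$
permutes the cores, so it restricts to a homeomorphism of $N$ which permutes the
slopes $\alpha_K$. Let $f$ be the isometry of $N$ that induces the same outer
automorphism of $\pi_1N$. It acts on boundary tori and their slopes just as $g$
does. By (a) it preserves each $\alpha_K$, and by (b) it is scalar. Hence $f$ is
the identity. So $g$ induces an inner automorphism of $\pi_1N$, and therefore of
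its quotient $\pi_1Y$. By rigidity, $g$ is the identity.
\end{proof}

\section{A link with no scalar isometries}\label{sec:link}

In cylindrical coordinates $(r,\theta,z)$, let
\[
A=\{r=4,\ z=\sin3\theta\},\qquad B=\{r=3,\ z=-\sin3\theta\},
\]
both oriented by increasing $\theta$. For $j=1,2,3$, let $D_j$ be the unit disk
in the plane $z=0$ centered at $r=7/2$, $\theta=2\pi j/3$. Let
$C_j=\partial D_j$, oriented counterclockwise from above. We abbreviate
$\mu_{C_j}$, $\lambda_{C_j}$, $T_{C_j}$ to $\mu_j$, $\lambda_j$, $T_j$.

The curve $A$ passes upward through $D_1,D_2,D_3$, once each and in this order.
The curve $B$ passes downward through them in the same order. Also
$\lk(A,B)=0$, since the projections of $A$ and $B$ to $z=0$ are disjoint. Thus
$H_1(N)$ is free on the five meridians, and
\begin{equation}\label{eq:homology}
\lambda_A=\mu_1+\mu_2+\mu_3=-\lambda_B,\qquad \lambda_j=\mu_A-\mu_B .
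\end{equation}
The group of the unlink $C_1\cup C_2\cup C_3$ is free on meridians
$x_1,x_2,x_3$ dual to the disks $D_j$. In this group we have, up to conjugacy,
\begin{equation}\label{eq:words}
\lambda_A=x_1x_2x_3,\qquad \lambda_B=x_1^{-1}x_2^{-1}x_3^{-1}.
\end{equation}

\begin{thmlink}
The link $L=A\cup B\cup C_1\cup C_2\cup C_3$ is hyperbolic, its framing
$(7,7,1,1,1)$ is good, and its exterior has no scalar isometry other than the
identity.
\end{thmlink}

We take the three assertions in turn. The first comes from looking at $L$ from
above, the second from looking at it from the side, and the third from
\eqref{eq:homology} and \eqref{eq:words}.

\begin{lemma}\label{lem:hyperbolic}
The link $L$ is hyperbolic.
\end{lemma}

\begin{proof}
A diagram is \emph{prime} if every simple closed curve that meets it
transversely in two non-crossing points has all the crossings on one side.
Menasco \cite[Theorem 1 and Corollary 2]{Menasco} proved that a link with a
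connected, reduced, prime alternating diagram is hyperbolic unless it is a torus
link.

The projection of $L$ to $z=0$ is the alternating diagram in
Figure~\ref{fig:link}. It is a connected union of five circles, and it is
reduced because every crossing involves two different circles. A closed curve
transverse to the diagram meets each circle an even number of times. So if it
meets the diagram twice, it misses four of the circles. The union of any four is
connected and contains every crossing, and hence the diagram is prime. Finally,
$L$ is not a torus link, since $\lk(A,B)=0$ while $\lk(A,C_1)=1$.
\end{proof}

\begin{lemma}\label{lem:good}
The framing $(7,7,1,1,1)$ of $L$ is good.
\end{lemma}

\begin{proof}
We first show that the framing $(k+1,k+1)$ of the torus link $T(2,2k)$ is good
for all $k\geq0$. The determinants of the nonempty sublinks are $k+1$ and
$2k+1$. Place the two components as $(1,k)$-curves on two parallel Heegaard tori
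of $S^3$. Each torus induces the framing $k$, so $(k+1)$-surgery on a component
amounts to cutting along its torus and regluing by a Dehn twist. The surgery on
any sublink therefore has a Heegaard splitting of genus one. As its first
homology is finite, it is $S^3$ or a lens space, and so an $L$-space. By
Lemma~\ref{lem:floer}, the framing $(7-k,7-k)$ of $T(2,2k)$ is good for
$0\leq k\leq3$.

Now project $L$ radially to a cylinder about the $z$-axis, viewed from outside.
Then $A\cup B$ is the closed 2-braid $(\sigma^{-1}\sigma)^3$, with $A$ in front
at all six crossings. The negative crossings are at $\theta=2\pi j/3$, and $C_j$
is a crossing circle around the $j$th of these. Blowing down $C_j$ with framing
$+1$ puts a left-handed full twist in the two strands through $D_j$. This
changes that crossing to a positive one (Figure~\ref{fig:link}) and lowers the
framings of $A$ and $B$ by $1$. As a check on the sign, $\lk(A,B)$ changes by
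$-\lk(A,C_j)\lk(B,C_j)=+1$.

Given a sublink of $L$ which contains exactly $k$ of the $C_j$, blow all $k$ of
them down. This changes neither the surgered manifold nor the determinant. The
result is a sublink of the closure $T(2,2k)$ of $\sigma^{2k}$, with framing
$(7-k,7-k)$, and so the first paragraph applies.
\end{proof}

\begin{lemma}\label{lem:scalar}
Every scalar isometry $f$ of the exterior $N$ of $L$ is the identity.
\end{lemma}

\begin{proof}
Applying $f$ to the relation $\lambda_A=\mu_1+\mu_2+\mu_3=-\lambda_B$ in
$H_1(N)$ shows that $f$ acts with the same sign on all five tori.

\smallskip
\emph{Suppose the sign is $-1$.} Then $f_*$ sends each meridian and longitude in
$\pi_1N$ to a conjugate of its inverse. So it descends to the quotient of
$\pi_1N$ by the normal closure of $\mu_A$, $\mu_B$, and $\lambda_A$. By
\eqref{eq:words}, this quotient is
\[
F=\langle x_1,x_2,x_3\mid x_1x_2x_3\rangle,
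\]
the free group on $x_1$ and $x_2$. In $F$, the longitude $\lambda_B$ is
conjugate to $x_1^{-1}x_2^{-1}x_1x_2=[x_1,x_2]$. Pass further to the Heisenberg
group $F/[F,[F,F]]$. There the commutator of two elements is central and depends
bilinearly on their classes in $H_1(F)$, and $[x_1,x_2]$ has infinite order.
Since $f_*$ acts on $H_1(F)$ by $-I$, in the Heisenberg group we get
\[
\lambda_B^{-1}=f_*(\lambda_B)=[x_1^{-1},x_2^{-1}]=[x_1,x_2]=\lambda_B,
\]
a contradiction.

\smallskip
\emph{Suppose the sign is $+1$.} Then $f$ acts trivially on $H_1(N)$ and
restricts to a translation of each flat boundary torus. Let $m$ be the order of
$f$. For a path $\gamma$ from any point $x\in N$ to $f(x)$, let
$s(\gamma)\in H_1(N)$ be the class of the loop
$\gamma+f\gamma+\dots+f^{m-1}\gamma$. Modulo $m$, this class is independent of
$x$ and $\gamma$. Indeed, if $\gamma'$ runs from $x'$ to $f(x')$ and $\delta$
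runs from $x$ to $x'$, then $c=\gamma+f\delta-\gamma'-\delta$ is a cycle, and
\[
s(\gamma)-s(\gamma')=\sum_{i=0}^{m-1}f_*^i[c]=m[c].
\]

Identify each torus $T_K$ with $H_1(T_K;\R)/H_1(T_K)$, and write $f|_{T_K}$ as
translation by a vector $v_K$. Then $mv_K\in H_1(T_K)$, and a straight path
$\gamma$ in $T_K$ with displacement $v_K$ has $s(\gamma)=mv_K$. Comparing $T_A$
with $T_1$, we find that $mv_A$ and $mv_1$ are congruent modulo $mH_1(N)$. By
\eqref{eq:homology}, the classes $\mu_A,\lambda_A,\mu_1,\lambda_1,\mu_2$ form a
basis of $H_1(N)$. So the two coordinates of $mv_A$ in the basis
$\mu_A,\lambda_A$ are divisible by $m$; that is, $v_A\in H_1(T_A)$. Thus $f$
fixes $T_A$ pointwise. It also fixes the inward normal there, and hence it is
the identity.
\end{proof}

This proves Theorem~\ref{thm:link}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:reduction} and~\ref{thm:link} give infinitely many asymmetric
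hyperbolic $L$-spaces. Let $Y$ be any such manifold, so that $\Out(\pi_1Y)$ is
trivial by Mostow rigidity. Borel's theorem (see \cite{CR}) says that a finite
group acting effectively on a closed aspherical manifold with centerless
fundamental group $\pi$ injects into $\Out(\pi)$. Hence no nontrivial finite
group acts effectively on $Y$. The deck group of a nontrivial regular covering
or regular branched covering with total space $Y$ would be such a group.
\end{proof}

\end{document}
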